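\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A sharp condition for discontinuity]{A sharp turning condition for discontinuity of planar optimal transport maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the optimal transport map, for the quadratic cost, between two bounded planar domains $\Om$ and $\La$. Chodosh, Jain, Lindsey, Panchev and Rubinstein proved that $T$ is discontinuous if $\Om$ is convex and some arc of $\partial\La$ has total curvature less than $-\pi$.

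We remove the convexity assumption and settle the case of equality. The condition of Wolfson and Urbas, known to rule out smoothness up to the boundary, thus always forces an interior discontinuity. More generally, for every $C^{1,1}$ source we determine exactly which finite sequences of tangent directions along a $C^{1,1}$ target force $T$ to be discontinuous. The main tool is a comparison principle on the graph of a subdifferential.

Examples show that the case of equality fails for $C^{1,\alpha}$ targets, for every $\alpha<1$, and for densities that are only bounded above and below.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Caffarelli \cite{Caf92}, the optimal transport map (OTM) between two densities that are bounded above and below is continuous if the target is convex. For other targets it may jump, even if the target is a small Lipschitz perturbation of a convex source \cite{Jhaveri}. In the plane, the structure of the set of jumps was described by Figalli \cite{Fig10}, and McCann and Rakshit \cite{MR} recently identified its closure in the source with the support of the excess Monge--Amp\`ere mass.

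It is harder to read off from the two domains that a jump must occur. Wolfson \cite{Wolfson} and Urbas \cite{Urbas} showed that the OTM from $\Om$ to $\La$ is not a diffeomorphism of the closures if
\begin{equation}\label{WU}
\inf_{J\subset\partial\La}\int_J\kappa_{\partial\La}\le\inf_{I\subset\partial\Om}\int_I\kappa_{\partial\Om}-\pi ,
\end{equation}
where $I,J$ are arcs and $\kappa$ is the signed curvature; see \cite[Theorem 3]{CJLPR} for this formulation. Chodosh, Jain, Lindsey, Panchev and Rubinstein \cite[Theorem 2]{CJLPR} obtained an interior discontinuity when, in addition, $\Om$ is convex, the boundaries are $C^3$, and the inequality is strict. These results rest on obliqueness: a monotone map turns no tangent vector by more than a right angle. Luo et al.\ \cite{Luo} used obliqueness to give a condition for singularities in terms of a Fr\'echet-type distance between the boundaries. For convex sources and uniform densities, Rakshit and Sen \cite{RS} combined it with a family of holomorphic moment tests. The geometric alternative in their test \cite[Theorem 1.5]{RS} amounts again to strict inequality in \eqref{WU}.

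In what follows a domain is a bounded connected open subset of $\RR^2$. We consider probability measures
\[
\mu=f\,1_\Om\,dx\qquad\text{and}\qquad\nu=g\,1_\La\,dy,
\]
with $f,g>0$ almost everywhere, and we call the densities \emph{regular} if they are positive and Lipschitz on $\overline\Om$ and $\overline\La$. Uniform densities are regular. The OTM $T$ from $\mu$ to $\nu$ is \emph{discontinuous} if it has no representative that is continuous in $\Om$. We address the following form of \cite[Problem 1]{CJLPR}.

\begin{problem}\label{prob}
Fix a source $\Om$, convex or not. Which finite sequences of tangent directions along $\partial\La$ guarantee that $T$ is discontinuous?
\end{problem}

Our main result answers this completely for $C^{1,1}$ domains and regular densities. A sequence forces a discontinuity if and only if the tangent of $\partial\Om$ cannot follow it, in order, with every error less than $\pi/2$. In particular \eqref{WU} implies that $T$ is discontinuous, with no convexity assumption and with equality allowed, and for no source can the constant $\pi$ be lowered. Away from the case of equality we need only $C^1$ boundaries and no regularity of the densities.

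The paper has the following plan. Section \ref{sec:main} contains the theorems, their proofs apart from one lemma, and examples on the role of the hypotheses. That lemma, which handles the case of equality, is proved in Section \ref{sec:right}. The comparison principle used there is proved in Appendix \ref{sec:app}.

\section{A sharp condition for discontinuity}\label{sec:main}

A domain is $C^1$ (or $C^{1,\alpha}$, and so on) if near each boundary point it is, after a rotation, the region above the graph of a function of that class. The outer boundary of a $C^1$ domain $\Om$ is a Jordan curve. Let $\gamma_\Om:\RR\to\partial\Om$ be a regular $C^1$ parametrization of it, of period $1$, going once counterclockwise in each period. Let $\theta_\Om:\RR\to\RR$ be a continuous determination of the argument of $\gamma_\Om'$. Then $\theta_\Om(t+1)=\theta_\Om(t)+2\pi$. Holes are allowed, and their boundaries play no role. Put
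\[
\omega(\Om)=\max\{\theta_\Om(t)-\theta_\Om(t'):\ t\le t'\le t+1\}.
\]
For a simply connected $C^{1,1}$ domain, $\omega(\Om)=-\inf_I\int_I\kappa_{\partial\Om}$. Thus \eqref{WU} reads $\omega(\La)\ge\omega(\Om)+\pi$.

A \emph{pattern} is a finite sequence $\vt=(\vt_1,\dots,\vt_n)$ of real numbers. We say that $\La$ \emph{displays} $\vt$ if $\theta_\La(s_i)=\vt_i$ for some $s_1<\dots<s_n<s_1+1$. The distance from $\vt$ to $\Om$ is
\[
d(\vt,\Om)=\min\Big\{\max_i|\vt_i-\theta_\Om(t_i)|:\ t_1\le\dots\le t_n\le t_1+1\Big\}.
\]
These notions do not depend on the choices of $\gamma$ and $\theta$. The number $d$ is a one-sided variant of the distance in \cite{Luo}: it allows any part of $\partial\Om$ to be skipped.

\begin{theorem}\label{main}
Let $\Om$ and $\La$ be $C^1$ domains, and let $\La$ display the pattern $\vt$. Assume that either
\begin{enumerate}
\item[(a)] $d(\vt,\Om)>\pi/2$; or
\item[(b)] $d(\vt,\Om)\ge\pi/2$, the domain $\La$ is $C^{1,1}$, and the densities are regular.
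\end{enumerate}
Then the OTM from $\mu$ to $\nu$ is discontinuous.
\end{theorem}

Patterns of length two give the following statement, which contains Theorems 2 and 3 of \cite{CJLPR}.

\begin{theorem}\label{curv}
Let $\Om$ be a $C^1$ domain and $\La$ a $C^{1,1}$ domain, with regular densities. If
\[
\omega(\La)\ge\omega(\Om)+\pi,
\]
then the OTM from $\mu$ to $\nu$ is discontinuous. If the inequality is strict, the same holds for $C^1$ targets and all densities.
\end{theorem}

No other pattern forces a discontinuity.

\begin{theorem}\label{converse}
Let $\Om$ be a $C^1$ domain and $\vt$ a pattern with $d(\vt,\Om)<\pi/2$. Then there is a domain $\La$ displaying $\vt$ such that the OTM between the uniform measures on $\Om$ and $\La$ extends to a real analytic diffeomorphism between neighborhoods of $\overline\Om$ and $\overline\La$. In particular, for every $\eps>0$ there is a target with such an OTM and with $\omega(\La)>\omega(\Om)+\pi-\eps$.
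\end{theorem}

The target in Theorem \ref{converse} is as smooth as the source. So for $C^{1,1}$ domains the answer to Problem \ref{prob} is the condition $d(\vt,\Om)\ge\pi/2$. This characterizes patterns, not pairs of domains. A particular pair can have a discontinuous OTM for reasons that tangent directions do not detect, as in \cite{Jhaveri} and in the examples found by the moment tests of \cite{RS}. Examples \ref{exHolder} and \ref{exBounded} show that neither additional hypothesis in (b) can be dropped. We do not know whether H\"older continuous densities suffice there.

For a convex source, the inverse of $T$ is continuous on all of $\La$, and the proof in \cite{CJLPR} starts from this fact. For other sources $T(\Om)$ may be $\La$ with slits removed, and we have no boundary homeomorphism to work with. Lemma \ref{corr} below provides a substitute. The case of equality then calls for a form of strict obliqueness. Such estimates are central to boundary regularity for two convex domains \cite{Caf96,CLW,SY}. Lemma \ref{strict} gives one in which neither domain is convex.

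We use Brenier's theorem \cite[Theorem 2.12]{Villani}: $T=\nabla\varphi$ almost everywhere for a convex $\varphi:\RR^2\to\RR$, and every gradient of a convex function that pushes $\mu$ to $\nu$ is the OTM. The subdifferential of a convex function is \emph{monotone}, that is, $\langle x-x',y-y'\rangle\ge0$ for any two points $(x,y)$, $(x',y')$ of its graph. If $T$ is continuous, then $\varphi\in C^1(\Om)$ and $T(\Om)$ is a dense subset of $\overline\La$. In that case we write $\Gamma$ for the closure of $\{(x,T(x)):x\in\Om\}$. It is contained in the graph of $\partial\varphi$.

\medskip
\noindent Property \textbf{A}: Suppose that $T$ is continuous and the densities are regular. Then $\varphi\in C^2(\Om)$, $\det D^2\varphi=f/(g\circ T)$, and $T$ is a diffeomorphism onto an open set $\La'\subset\La$ of full measure. If $x\in\Om$ and $T(x)\in\partial\varphi(x')$, then $x'=x$.
\medskip

This is standard. Since $\partial\varphi(\Om)\subset\overline\La$, the equation holds in the sense of Alexandrov \cite{Caf92}. A planar Alexandrov solution whose right-hand side is bounded above and below is strictly convex and locally $C^{1,\alpha}$, and it is $C^2$ if the right-hand side is also locally H\"older continuous; see \cite{FigBook} for these theorems of Alexandrov and Caffarelli. If $T(x)\in\partial\varphi(x')$, then $\varphi$ is affine on $[x,x']$, and $D^2\varphi(x)>0$ gives $x'=x$.

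Theorem \ref{main} rests on two lemmas.

\begin{lemma}\label{corr}
Let $\Om,\La$ be $C^1$ domains and let $T$ be continuous. Then there is a nondecreasing $\sigma:\RR\to\RR$ with $\sigma(s+1)=\sigma(s)+1$ such that, for all $s$,
\begin{equation}\label{sigma}
\big(\gamma_\Om(\sigma(s)),\gamma_\La(s)\big)\in\Gamma\qquad\text{and}\qquad|\theta_\La(s)-\theta_\Om(\sigma(s))|\le\frac\pi2 .
\end{equation}
\end{lemma}

The function $\sigma$ may jump and may be constant on intervals. By continuity, \eqref{sigma} also holds with the one-sided limits $\sigma(s\pm)$ in place of $\sigma(s)$.

\begin{lemma}\label{strict}
Assume moreover that $\La$ is $C^{1,1}$ and that the densities are regular. Let $\sigma$ be any function as in Lemma \ref{corr}, and let $s_0\in\RR$. Then there are $t<\sigma(s_0-)$, arbitrarily close to $\sigma(s_0-)$, with $\theta_\Om(t)>\theta_\La(s_0)-\pi/2$. Likewise there are $t>\sigma(s_0+)$, arbitrarily close to $\sigma(s_0+)$, with $\theta_\Om(t)<\theta_\La(s_0)+\pi/2$.
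\end{lemma}

We first deduce the theorems on discontinuity from them.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $T$ is continuous, and let $\theta_\La(s_i)=\vt_i$ with $s_1<\dots<s_n<s_1+1$. The choice $t_i=\sigma(s_i)$ gives $d(\vt,\Om)\le\pi/2$, which contradicts (a).

Assume (b). Extend the indices to $\mathbb Z$ by $s_{i+n}=s_i+1$ and $\vt_{i+n}=\vt_i+2\pi$, and make all choices below periodically. Let $I_i=[\sigma(s_i-),\sigma(s_i+)]$. If some $t\in I_i$ has $|\vt_i-\theta_\Om(t)|<\pi/2$, call it $t_i$. Otherwise $\vt_i-\theta_\Om$ has one sign on $I_i$. If it is positive, call $i$ a \emph{left index} and put $t_i=\sigma(s_i-)$. If it is negative, call $i$ a \emph{right index} and put $t_i=\sigma(s_i+)$. Then $t_i\le t_{i+1}$. By \eqref{sigma}, the difference $\vt_i-\theta_\Om(t_i)$ equals $\pi/2$ at left indices and $-\pi/2$ at right indices.

We claim that $t_i=t_{i+1}$ implies $\vt_i\ge\vt_{i+1}$. In this case $\sigma$ is constant on $(s_i,s_{i+1})$, so the corresponding arc of $\partial\La$ lies in the convex set $\partial\varphi(\gamma_\Om(t_i))$. This set misses $\La'$ by Property \textbf{A}, so its interior misses $\La$. Write the arc locally as a graph with $\La$ above it. If a point of the graph lay strictly below a chord, it would span with the chord a triangle whose interior meets $\La$. Hence the graph is concave, and $\theta_\La$ is nonincreasing on $[s_i,s_{i+1}]$, as claimed.

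Therefore, in each maximal block of indices with a common value $t_i=t$, the left indices come first and the right indices come last. By Lemma \ref{strict} we can move the $t_i$ of the left indices to one point slightly less than $t$, and those of the right indices to one point slightly greater than $t$, so that $|\vt_i-\theta_\Om(t_i)|<\pi/2$ throughout the block. Small enough moves keep the sequence $(t_i)$ nondecreasing. Thus $d(\vt,\Om)<\pi/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
Since $\omega(\La)>0$, the domain $\La$ displays a pattern $(\vt_1,\vt_2)$ with $\vt_1-\vt_2=\omega(\La)$. If $t_1\le t_2\le t_1+1$, then
\[
\big(\vt_1-\theta_\Om(t_1)\big)+\big(\theta_\Om(t_2)-\vt_2\big)\ge\omega(\La)-\omega(\Om).
\]
So $2d(\vt,\Om)\ge\omega(\La)-\omega(\Om)$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{corr}]
As in \cite{CJLPR}, we follow the image of a curve close to $\partial\Om$ and use the Gauss--Bonnet theorem. Flowing for short times along smooth, compactly supported vector fields that point strictly inward, we obtain diffeomorphisms $\Psi_k,\Phi_k$ of $\RR^2$ that tend to the identity in $C^1$ and satisfy $\Psi_k(\overline\Om)\subset\Om$ and $\Phi_k(\overline\La)\subset\La$. Let $T_k$ be the sum of $\eps_k\id$ and a mollification of $\nabla\varphi$ at scale $\eps_k$. It is a diffeomorphism of $\RR^2$ with positive definite differential. Take $\eps_k$ so small that $|T_k-T|<1/k$ on $\Psi_k(\overline\Om)$ and that $H_k=\Phi_k\circ T_k\circ\Psi_k$ maps $\overline\Om$ into $\La$.

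The curve $\alpha_k=H_k\circ\gamma_\Om$ is a counterclockwise Jordan curve in $\La$. A positive definite matrix turns each vector by less than $\pi/2$. So $\alpha_k'$ has a continuous argument $\theta_k$ with
\begin{equation}\label{thetak}
\sup|\theta_k-\theta_\Om|\le\pi/2+o(1).
\end{equation}
The closed region $D_k$ bounded by $\alpha_k$ lies inside the outer boundary of $\La$ and contains $H_k(\Om)$. Since $H_k\to T$ in $\Om$, we have $\dist(y,D_k)\to0$ for every $y\in\overline\La$.

Fix a rational $s\in[0,1)$. Take positively oriented orthonormal coordinates centered at $\gamma_\La(s)$, with first axis along $\gamma_\La'(s)$. In a small closed square $Q$ we have $\La=\{y_2>F(y_1)\}$, where $F(0)=F'(0)=0$. Let $y^k$ minimize
\[
h(y)=y_2-F(y_1)+y_1^2
\]
over $D_k\cap Q$. On $\overline\La\cap Q$ the function $h$ is positive except at $0$, so $y^k\to0$. As $\nabla h\ne0$, for large $k$ the point $y^k$ lies on $\alpha_k$, and the inner normal there has the direction of $\nabla h(y^k)$, which tends to $(0,1)$. We can therefore choose $t_k(s)\in\RR$ with
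\[
\alpha_k(t_k(s))=y^k,\qquad\theta_k(t_k(s))\to\theta_\La(s).
\]
By minimality, the vertical segment $\ell_k(s)$ from $y^k$ down to $\partial\La$ meets $D_k$ only at $y^k$. Extend $t_k$ and $\ell_k$ to all rational $s$ by $t_k(s+1)=t_k(s)+1$ and $\ell_k(s+1)=\ell_k(s)$.

Let $s<s'<s+1$ be rational and let $k$ be large. Let $t'\in(t_k(s),t_k(s)+1)$ be congruent to $t_k(s')$ modulo $1$. The disjoint segments $\ell_k(s)$ and $\ell_k(s')$ cut the annulus between $\gamma_\La$ and $\alpha_k$ into two quadrilaterals. The oriented boundary of one of them runs along $\gamma_\La$ from $s+o(1)$ to $s'+o(1)$, inward along $\ell_k(s')$, backward along $\alpha_k$ from $t'$ to $t_k(s)$, and outward along $\ell_k(s)$. Its four exterior angles tend to $\pi/2$. The Gauss--Bonnet theorem, in the form of Hopf's theorem on turning tangents, gives
\[
\theta_k(t')-\theta_k(t_k(s))=\theta_\La(s')-\theta_\La(s)+o(1).
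\]
Hence $\theta_k(t')\to\theta_\La(s')$, and so $t_k(s')=t'>t_k(s)$ for large $k$.

By \eqref{thetak}, each sequence $t_k(s)$ is bounded. A diagonal subsequence converges to a nondecreasing function $\sigma$ on $\mathbb Q$. It satisfies the second part of \eqref{sigma} by \eqref{thetak}. It satisfies the first because the points $x^k=\Psi_k(\gamma_\Om(t_k(s)))\in\Om$ tend to $\gamma_\Om(\sigma(s))$ while $T(x^k)\to\gamma_\La(s)$. Define $\sigma$ at irrational points by limits from the right. Both properties persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We superpose small copies of the radial solution of $\det D^2\varphi=1$ in the punctured plane \cite{Jorgens}, which also underlies \cite[Example 6]{CJLPR}. The superposition is done after Lewy's rotation, which makes the equation linear.

Let $h:\RR^2\to\RR$ have a gradient with Lipschitz constant less than $1$. Then $X=\id-\nabla h$ and $Y=\id+\nabla h$ are bi-Lipschitz homeomorphisms of $\RR^2$. Since $X$ is the gradient of a uniformly convex function, $X^{-1}$ is a gradient, and so is
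\[
T_h=Y\circ X^{-1}=2X^{-1}-\id .
\]
Moreover $\langle X(z)-X(z'),Y(z)-Y(z')\rangle\ge0$, so the potential of $T_h$ is convex. If $h$ is harmonic near $z$, then $T_h$ is real analytic near $X(z)$, and $DT_h=(I+D^2h)(I-D^2h)^{-1}$ is positive definite with determinant $1$ there.

Let $h_0(z)=|z|^2/2$ for $|z|\le1$ and $h_0(z)=\frac12+\log|z|$ for $|z|\ge1$. For the model $h=kh_0$, with $0<k<1$, the map $X$ sends the unit disk onto the disk of radius $1-k$. Outside the latter,
\[
T_h(x)=\lambda x,\qquad\lambda=\sqrt{1+4k/|x|^2},
\]
and $DT_h$ has the eigenvalue $1/\lambda$ in the radial direction and $\lambda$ in the angular direction. Fix $\eta\in(0,\pi/2)$ and let $x^\pm=r(\sin\eta,\pm\cos\eta)$. The matrix with these eigenvalues at $x^\pm$ turns the vector $(0,-1)$ by an angle that tends to $\pm(\pi/2-\eta)$ as $r\to0$, uniformly for $k\in[\frac12,1]$.

Since $d(\vt,\Om)<\pi/2$, there are $A<\pi/2$ and $t_1<\dots<t_n<t_1+1$ with $|\vt_i-\theta_\Om(t_i)|<A$. Choose $\eta<\pi/2-A$, then $r$ small, and then $k$ close to $1$, so that $b:=r\sin\eta>1-k$ and the two turning angles are greater than $A$ and less than $-A$ respectively. Let $\mathbf n_i$ be the inner unit normal at $\gamma_\Om(t_i)$. For small $\delta>0$ put
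\[
c_i=\gamma_\Om(t_i)-\delta b\,\mathbf n_i,\qquad h(z)=k\delta^2\sum_{i=1}^nh_0\Big(\frac{z-c_i}\delta\Big).
\]
At each point, all terms but at most one have gradient and Hessian $O(\delta^2)$. So $\nabla h$ has Lipschitz constant at most $k+O(\delta^2)<1$, and $X$ maps the disk $|z-c_i|\le\delta$ into the disk $|x-c_i|\le(1-k)\delta+O(\delta^2)$. The latter misses $\overline\Om$, because $\dist(c_i,\Om)=b\delta+o(\delta)$. Thus $T_h$ is an area-preserving real analytic diffeomorphism near $\overline\Om$. By Brenier's theorem it is the OTM from $\Om$ to $\La=T_h(\Om)$.

Take $\gamma_\La=T_h\circ\gamma_\Om$, and let $\theta_\La-\theta_\Om\in(-\pi/2,\pi/2)$ be the angle by which $DT_h$ turns $\gamma_\Om'$. Move $c_i$ to the origin, rotate $\mathbf n_i$ to $(1,0)$, and dilate by $1/\delta$. As $\delta\to0$, the curve $\gamma_\Om$ converges locally in $C^1$ to the line $x_1=b$, traversed downward, and $DT_h$ converges near $x^\pm$ to the differential of the model. Hence there are $t_i^\pm\to t_i$ with $\theta_\La(t_i^+)>\vt_i>\theta_\La(t_i^-)$ for small $\delta$. Between them lies an $s_i$ with $\theta_\La(s_i)=\vt_i$. As $s_i\to t_i$, the domain $\La$ displays $\vt$.

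For the last assertion, let $t_1\le t_2$ attain $\omega(\Om)$, and for small $\eps$ use the pattern $\big(\theta_\Om(t_1)+\frac\pi2-\frac\eps3,\ \theta_\Om(t_2)-\frac\pi2+\frac\eps3\big)$.
\end{proof}

\subsection{Examples}

The first example shows that long patterns give more than \eqref{WU}. The other two concern the hypotheses in the case of equality.

\begin{example}
Let $\Om,\La$ be simply connected $C^{1,1}$ domains with regular densities. Suppose that $\partial\La$ contains disjoint closed arcs $J_1,\dots,J_n$, $n\ge1$, with
\[
\sum_{i=1}^n\Big(\pi+\int_{J_i}\kappa_{\partial\La}\Big)\le\int_{\partial\Om}\min\{\kappa_{\partial\Om},0\}.
\]
Let $\vt$ be the pattern formed at their $2n$ endpoints. If $d(\vt,\Om)<\pi/2$, there would be nonoverlapping arcs $I_i\subset\partial\Om$ with $\int_{I_i}\kappa_{\partial\Om}<\pi+\int_{J_i}\kappa_{\partial\La}$, and summing gives a contradiction. So $T$ is discontinuous. This applies to the domains of \cite[Example 5]{CJLPR}, where $n=4$ and $\omega(\La)=\omega(\Om)$. There it was shown that $T$ is not a diffeomorphism of the closures.
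\end{example}

The next two examples share a construction by the partial Legendre transform; compare \cite{RS}. Let $0<\lambda<1$. Suppose that $W$ is homogeneous of degree $1+\lambda$ and smooth on $\{z_1\ge0\}\setminus\{0\}$, and that its partial derivatives satisfy
\begin{equation}\label{W}
W_{11}<0<W_{22},\qquad W_1(0,-1)<0<W_1(0,1).
\end{equation}
Put $V(z)=W(z_1,z_2-1)+W(z_1,-z_2-1)$. By homogeneity $V_2\to\pm\infty$ as $z_2\to\pm\infty$, so $z\mapsto(z_1,V_2(z))$ is a homeomorphism of the closed right half-plane. Define a continuous injective map on that half-plane by
\[
T(z_1,V_2(z))=(-V_1(z),z_2).
\]
It is the gradient of the convex function $\sup_{z_2}\{x_2z_2-V(x_1,z_2)\}$. Away from the two boundary points $p^\pm$ given by $z=(0,\pm1)$, it is a smooth local diffeomorphism up to the boundary, with $\det DT=-V_{11}/V_{22}$.

Let $\Om\subset\{x_1>0\}$ be a smooth convex domain whose boundary contains an open segment through $p^+$ and $p^-$, and let $\La=T(\Om)$. Then $\partial\La$ is smooth except possibly at $T(p^\pm)$. The image of the segment is a piece of the graph
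\begin{equation}\label{graph}
y_1=-W_1(0,y_2-1)-W_1(0,-y_2-1),
\end{equation}
traversed downward. Its slope $dy_1/dy_2$ tends to $-\infty$ at $y_2=1$ and to $+\infty$ at $y_2=-1$. So $\theta_\La$ passes from $0$ to $-\pi$, and $\omega(\La)\ge\pi=\omega(\Om)+\pi$. Yet $T$ is continuous, and it is the OTM from the density $\det DT/|\La|$ on $\Om$ to the uniform density on $\La$.

\begin{example}\label{exHolder}
Let $0<\alpha<1$ and $\lambda=1/(1+\alpha)$. As $\lambda>1/2$, we can choose $\beta\in(\pi/2-\lambda\pi,0)$. With $\zeta=z_2+iz_1$ and $0\le\arg\zeta\le\pi$, let $W=\operatorname{Re}(e^{i\beta}\zeta^{1+\lambda})$. Then $W_{22}=-W_{11}$ has the sign of $\cos(\beta-(1-\lambda)\arg\zeta)$, and $W_1$ has the sign of $-\sin(\beta+\lambda\arg\zeta)$. So \eqref{W} holds and $\det DT=1$. Near $y_2=\pm1$, the parameter $W_1(0,\pm y_2-1)$ exhibits \eqref{graph} as a regular $C^{1,\alpha}$ curve. Hence $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ in the case of equality, even for a smooth convex source and uniform densities. An example with corners was given in \cite[Example 6]{CJLPR}.
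\end{example}

\begin{example}\label{exBounded}
Let $\lambda=1/3$ and
\[
W=(z_1^2+z_1z_2+z_2^2)^{2/3}-MN,\qquad N=(z_1^2+\eps^2z_2^2)^{2/3},\qquad0<\eps<1.
\]
On the unit circle the first term has positive definite Hessian, while $N_{11}\ge\frac49$ and $N_{22}\le\frac43\eps^{4/3}$. Also $W_1(0,z_2)=\frac23z_2^{1/3}$. So \eqref{W} holds if the constant $M$ is large and then $\eps$ is small. The parameters $(\pm y_2-1)^{1/3}$ show that \eqref{graph} is a smooth curve. Since $-W_{11}/W_{22}$ is homogeneous of degree $0$, the Jacobian $\det DT$ lies between positive constants. Hence the case of equality fails for densities that are only bounded above and below, even if both domains are smooth and the source is convex.
\end{example}

\section{The right angle}\label{sec:right}

This section proves Lemma \ref{strict}. Reflecting both domains and reversing both parametrizations exchanges its two assertions, so we prove the first. Suppose that it fails, and put $t_0=\sigma(s_0-)$. Translate each domain, and rotate both by the same angle, so that
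\[
\gamma_\Om(t_0)=\gamma_\La(s_0)=0,\qquad\theta_\La(s_0)=0.
\]
Then $\theta_\Om\le-\pi/2$ on an interval to the left of $t_0$, and $\theta_\Om(t_0)=-\pi/2$ by \eqref{sigma}. So in a square $Q=[-\rho,\rho]^2$ with $0<\rho<1$ we have
\[
\Om=\{x_1>G(x_2)\},\qquad\La=\{y_2>F(y_1)\},
\]
where $G(0)=G'(0)=0$, $|G'|\le\frac12$, and, for some $L>0$,
\begin{equation}\label{FG}
G\text{ is nondecreasing on }[0,\rho],\qquad|F(y_1)|\le Ly_1^2\le\tfrac12|y_1|.
\end{equation}
As $(0,0)\in\Gamma$, we may assume that $\varphi\ge0=\varphi(0)$. Fix $m\in(0,1)$ with $m\le f(x)/g(y)\le1/m$ for all $x\in\overline\Om$ and $y\in\overline\La$, and put
\[
\Om_0=\{x:\ 0<x_2<\rho,\ G(x_2)<x_1<\rho\}.
\]

We will treat $x_1$ as a function of the mixed variables $(x_2,y_1)$. For uniform densities it is harmonic at points that come from the graph of $T$. The slits in $T(\Om)$ open up into regions where the equation degenerates, but barriers that are convex in $x_2$ can still be used across them. They give a lower bound for $x_1$ that contradicts the conservation of mass.

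\subsection{Localization}

For small $v$, write $a(v)=(v,F(v))=\gamma_\La(s)$ with $s$ near $s_0$, and put $p(v)=\gamma_\Om(\sigma(s))$. Then $(p(v),a(v))\in\Gamma$, and $p(v)\to0$ as $v\uparrow0$. Let
\[
K=\{z\in\overline\Om:\varphi(z)=0\}=\{z\in\overline\Om:0\in\partial\varphi(z)\}.
\]
If $(x,y)\in\Gamma$ and $y\to0$, then $\dist(x,K)\to0$.

\begin{lemma}\label{loc}
The following hold.
\begin{enumerate}
\item[(i)] $K\subset\{x_1=0,\ x_2\le0\}$.
\item[(ii)] If $y\in\La'$, $y_1<0$ and $y\to0$, then $T^{-1}(y)\to0$, and eventually $T^{-1}(y)\in\Om_0$.
\item[(iii)] $p_2(v)\le0$ for small $v>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in K$. Monotonicity gives $\langle p(v)-z,a(v)\rangle\ge0$. Dividing by $|v|$ and letting $v\uparrow0$, we get $z_1\ge0$. If $z_1>0$, the segment $[0,z]$, on which $\varphi$ vanishes, would enter $\Om$, contrary to Property \textbf{A}. So $z_1=0$.

We next show that there is no sequence $x^j\in\Om$, with $y^j=T(x^j)$, such that
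\begin{equation}\label{noseq}
x^j\to0,\qquad y^j\to0,\qquad y_1^j<0,\qquad x_2^j\le z_2.
\end{equation}
Let $e=(1,-1)$. For large $j$, the segment $x=x^j+\tau e$, $0\le\tau\le\rho/2$, lies in $\Om$. By monotonicity its image $y=T(x)\in\La$ satisfies $y_2-y_1\le2|y^j|$. As long as $y\in Q$ and $y_1\le0$, we also have $y_2>y_1/2$ by \eqref{FG}, and hence $|y|\le6|y^j|$. So the image cannot leave $Q$ before it reaches $\{y_1=0\}$. At the first point with $y_1=0$ we would have $y_2>0$ and $x_2<z_2$, so that $\langle x-z,y\rangle<0$, contradicting monotonicity. Thus $|y|\le6|y^j|$ along the whole segment. In the limit $T(\rho e/2)=0\in\partial\varphi(0)$, contrary to Property \textbf{A}.

If $z_2>0$, approximating the pairs $(p(v),a(v))$, $v\uparrow0$, by points of the graph of $T$ produces a sequence \eqref{noseq}. This proves (i).

For (ii), let $x=T^{-1}(y)$. Since $y_2>F(y_1)$, monotonicity against $(p(y_1),a(y_1))$ gives $x_2\ge p_2(y_1)\to0$. With (i) this yields $x\to0$. Since \eqref{noseq} is impossible for $z=0$, eventually $x_2>0$.

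As $v\downarrow0$, we have $p(v)\to\gamma_\Om(\sigma(s_0+))\in K$. If this point is not $0$, then (iii) follows from (i). If it is $0$, then $\sigma(s_0+)\in t_0+\mathbb Z$, and the angle bound in \eqref{sigma} forces $\sigma(s_0+)=t_0$. So $p(v)=\gamma_\Om(t)$ with $t\ge t_0$ close to $t_0$, and (iii) follows again.
\end{proof}

Put $\ell_y(x)=\langle x,y\rangle-\varphi(x)$, a concave function of $x$, and define
\[
\psi(y)=\max_{\overline{\Om_0}}\ell_y,\qquad\Sigma=\{(x,y)\in\RR^2\times\RR^2:\ x\in\partial\psi(y)\}.
\]
The function $\psi$ is convex and nonnegative, and $\partial\psi(y)$ is the convex hull of the set of maximizers. So $\Sigma$ is closed and monotone, and $\ell_y(x)\ge\psi(y)$ on $\Sigma$. In particular,
\begin{equation}\label{basic}
x\in[0,\rho]^2\quad\text{and}\quad0\le\varphi(x)\le\langle x,y\rangle\qquad\text{for }(x,y)\in\Sigma .
\end{equation}
It also follows that, for $x\in\Om_0$, we have $(x,y)\in\Sigma$ if and only if $y=T(x)$.

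We say that $(x,y)\in\Sigma$ lies \emph{over} the point $(u,v)=(x_2,y_1)$. Some point of $\Sigma$ lies over each $(u,v)$ with $0<u<\rho$. Indeed, $y_2\mapsto\psi(v,y_2)-uy_2$ is coercive, and at a minimum $\partial\psi$ contains a point with $x_2=u$.

Let $\mathcal N$ be the union of $\La\setminus\La'$, the line $\{y_1=0\}$, and the set where $\psi$ is not differentiable. It is a null set. If $(x,y)\in\Sigma$ and $y\notin\mathcal N$, then $x$ is the unique maximizer of $\ell_y$ in $\overline{\Om_0}$.

\begin{lemma}\label{inside}
There is $\rho_0\in(0,\rho)$ with the following property. Let $(x,y)\in\Sigma$ satisfy $0<x_2<\rho_0$, $|y_1|<\rho_0$ and $x_1\le x_2$. Then $y\in Q$. If moreover $y\notin\mathcal N$, and either $y_1>0$ or $y\in\La$, then $x\in\Om_0$.
\end{lemma}

\begin{proof}
We first check that $y\to0$ uniformly as $\rho_0\to0$. By \eqref{basic}, $y_2\ge-|y_1|$. By Lemma \ref{loc}(ii) there is $x^*\in\Om_0$ such that $y^*=T(x^*)$ is as small as we wish and $y_1^*<0$. Monotonicity gives
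\[
(x_2^*-x_2)(y_2-y_2^*)\le(x_1-x_1^*)(y_1-y_1^*).
\]
For small $\rho_0$ the right side is negative and $x_2<x_2^*$, so $y_2<y_2^*$. This proves the convergence, and with it the first assertion.

Now let $y\notin\mathcal N$. If $y_1<0$ and $y\in\La$, then $T^{-1}(y)\in\Om_0$ by Lemma \ref{loc}(ii), and so $x=T^{-1}(y)$.

Let $y_1>0$, and suppose that $x\notin\Om_0$. We claim that there is a point $x'$ close to $K$ with $x_2'\le0$ and $\ell_y(x')\ge\ell_y(x)$. If $y\in\La$, take $x'=T^{-1}(y)$, which maximizes $\ell_y$ over $\RR^2$. It is not in $\Om_0$, since otherwise $x=x'$. As it is close to $K$, Lemma \ref{loc}(i) gives $x_2'\le0$. If $y\notin\La$, take $x'=p(y_1)$. Then $x_2'\le0$ by Lemma \ref{loc}(iii), and $y_2\le F(y_1)$ gives
\[
\ell_y(x')\ge\ell_{a(y_1)}(x')\ge\ell_{a(y_1)}(x)\ge\ell_y(x).
\]

The segment $[x,x']$ now contains a point $z=(z_1,0)$ with $|z_1|<\rho$. By concavity and the uniqueness of the maximizer, $\ell_y(z)\ge\ell_y(x)>\ell_y(0)=0$. Hence $z_1y_1>\varphi(z)\ge0$, and so $z_1>0$. Then $z\in\overline{\Om_0}$ is a second maximizer, a contradiction.
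\end{proof}

\subsection{Barriers}

Call an open set $E\subset(0,\rho_0)\times(-\rho_0,\rho_0)$ \emph{admissible} if every $(x,y)\in\Sigma$ over $E$ with $x_1\le x_2$ and $y\notin\mathcal N$ has $x\in\Om_0$. The following comparison principle is proved in Appendix \ref{sec:app}.

\begin{prop}\label{comp}
There is a constant $C_0>0$ with the following property. Let $E$ be admissible, and let $B(u,v)$ be continuous on $\overline E$ and smooth in $E$. Assume that in $E$ we have $B\le u$, $|\nabla B|\le1$, and
\begin{equation}\label{sub}
B_{uu}>0,\qquad B_{uu}+wB_{vv}>C_0|B_v|\quad\text{for all }w\in[m,1/m].
\end{equation}
If $x_1\ge B(x_2,y_1)$ at all points of $\Sigma$ over $\partial E$, then the same holds over $E$.
\end{prop}

We will apply it to obtain the following statement for every $N>0$:
\begin{equation}\tag{$H_N$}
\text{for some $r>0$, we have $x_1\ge Nx_2y_1$ at all points of $\Sigma$ over $(0,r)^2$.}
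\end{equation}
The next lemma turns this into information on $\varphi$.

\begin{lemma}\label{nondeg}
There is $c_0>0$, depending only on $m$, with the following property. If $(H_N)$ holds, then every $x\in\overline{\Om_0}$ with $x_2>0$ sufficiently small satisfies
\[
x_1>c_0Nx_2^2\qquad\text{or}\qquad\varphi(x)>c_0Nx_2^3 .
\]
\end{lemma}

\begin{proof}
Let $c_0=\eps^2$, with $\eps\in(0,1)$ to be chosen. Suppose that both inequalities fail at $x$, and let $u=x_2$. Since $G$ is nondecreasing, for small $u$ the rectangle
\[
\Pi=(\eps^2Nu^2,\ \eps Nu^2)\times(u/2,\ u)
\]
lies in $\Om_0$. Let $z\in\Pi$. By $(H_N)$, a point of $\Sigma$ over $(z_2,2\eps u)$ has first coordinate at least $\eps Nu^2>z_1$. So $\partial_1\varphi(z)\le2\eps u$ by monotonicity. Let $z'$ be the point of the segment $[0,x]$ with $z_2'=z_2$. Then $0\le z_1'<z_1$, and convexity gives
\[
0\le\varphi(z)\le\varphi(z')+\partial_1\varphi(z)(z_1-z_1')\le h:=3\eps^2Nu^3 .
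\]
Let $l_1,l_2$ be the side lengths of $\Pi$. On the concentric rectangle of half the size, $|\partial_i\varphi|\le4h/l_i$. The area of its image under $T$ is thus at most $64h^2/|\Pi|$, and by Property \textbf{A} it is at least $m|\Pi|/4$. Hence $h\ge\sqrt m\,|\Pi|/16$, that is, $3\eps\ge\sqrt m\,(1-\eps)/32$. This is false if $\eps$ is small enough in terms of $m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strict}]
We reach a contradiction in three steps.

\medskip
\noindent\emph{Step 1:} $(H_{N_0})$ holds for some $N_0>0$.

Fix $\tau\in(0,\rho_0)$. By Lemma \ref{loc}(ii) there is $x^*\in\Om_0$ with $r:=x_2^*<\tau$ such that $y^*=T(x^*)$ has $y_1^*<0$. By monotonicity,
\begin{equation}\label{side}
x_1\ge x_1^*>0\qquad\text{at all points of $\Sigma$ with $x_2=r$ and $y_1>y_1^*$.}
\end{equation}
The rectangle $E=(0,r)\times(0,\tau)$ is admissible by Lemma \ref{inside}. Choose a smooth function $\beta$ on $[0,\tau]$, positive in the interior and zero at the endpoints, such that $\beta'(0)>0$ and $m\beta''>C_0|\beta'|$ at both endpoints. For large $M$ we then have $M^2\beta+w\beta''>C_0|\beta'|$ on $[0,\tau]$, for all $w\in[m,1/m]$. So
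\[
B=c\sinh(Mu)\,\beta(v)
\]
satisfies \eqref{sub}. For small $c>0$ it also satisfies $B\le u$, $|\nabla B|\le1$ and $B\le x_1^*$. It vanishes on three sides of $E$, where $x_1\ge0$ by \eqref{basic}, and \eqref{side} applies on the fourth. Proposition \ref{comp} gives $x_1\ge B$ over $E$, which proves the claim.

\medskip
\noindent\emph{Step 2:} $(H_N)$ holds for every $N$.

If $(x,y)\in\Sigma$, $y_1<0$ and $y_2\le2Ly_1^2$, then \eqref{basic} gives
\begin{equation}\label{parab}
x_1|y_1|+\varphi(x)\le2Lx_2y_1^2 .
\end{equation}
Fix $\delta\in(0,1)$ with $2L\delta\le c_0N_0$. If also $|y_1|\le\delta x_2$, then \eqref{parab} yields $x_1\le c_0N_0x_2^2$ and $\varphi(x)\le c_0N_0x_2^3$. So Step 1 and Lemma \ref{nondeg} show that, for $(x,y)\in\Sigma$ with $x\in\overline{\Om_0}$ and $x_2>0$ small,
\begin{equation}\label{sector}
-\delta x_2\le y_1<0\quad\Longrightarrow\quad y_2>2Ly_1^2 .
\end{equation}
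Points of $Q$ with $y_2>2Ly_1^2$ lie in $\La$. Hence, by Lemma \ref{inside}, the set
\[
E=\{0<u<r,\ -\delta u<v<\tau\}
\]
is admissible whenever $r<\tau$ and $\tau$ is small. Fix such a $\tau$, so small that $C_0\tau<\delta/2$, that \eqref{sector} holds for $x_2\le\tau$, and that the inequality in $(H_{N_0})$ holds over $(0,\tau]^2$.

By \eqref{FG} there are points $y^*\in\La'$ arbitrarily near $0$ with $y_1^*<0$ and $y_2^*<2L(y_1^*)^2$. By Lemma \ref{loc}(ii) we can choose one such that $x^*=T^{-1}(y^*)\in\Om_0$ and $r:=x_2^*<\tau$. By \eqref{sector}, $y_1^*<-\delta r$. So \eqref{side}, for this $x^*$, applies on the whole side $u=r$ of $E$.

The angle of $E$ at the origin exceeds $\pi/2$, which allows a barrier of degree less than two. Let $q=v+2\delta u$, $\eps=m\delta^2/4$, and
\[
B=c\,u(v+\delta u)\,q^{-\eps}.
\]
In $E$, both $\delta u$ and $v+\delta u$ lie between $0$ and $q$. Differentiating, we find
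\[
B_{uu}\ge c(2-4\eps)\delta q^{-\eps}\ge c\delta q^{-\eps},\qquad
B_{vv}\ge-\frac{2c\eps}{\delta}\,q^{-\eps},\qquad|B_v|\le cuq^{-\eps},
\]
and $|B_u|\le cq^{1-\eps}$. Thus $B_{uu}+wB_{vv}\ge\frac12c\delta q^{-\eps}>C_0|B_v|$, and \eqref{sub} holds. For small $c>0$ we have $|\nabla B|\le1$ and $B\le\min\{u,N_0\tau u,x_1^*\}$. Then $x_1\ge B$ over the sides $u=r$ and $v=\tau$, and $B$ vanishes on the other two. By Proposition \ref{comp},
\[
x_1\ge c\,x_2y_1\,(y_1+2\delta x_2)^{-\eps}\qquad\text{over }(0,r)\times(0,\tau).
\]
The last factor tends to infinity at the origin, which proves the claim.

\medskip
\noindent\emph{Step 3:} Mass is not conserved.

For small $h>0$, the set
\[
S_h=\{y\in\La':\ -2h<y_1<-h,\ Ly_1^2<y_2<2Ly_1^2\}
\]
has area at least $Lh^3$, by \eqref{FG}. By Lemma \ref{loc}(ii), its preimage lies in $\Om_0$ and shrinks to the origin as $h\to0$. On the preimage, \eqref{parab} gives $0\le x_1\le4Lhx_2$ and $\varphi(x)\le8Lh^2x_2$. By Step 2 and Lemma \ref{nondeg}, for each $N$ and all small $h$, every point of the preimage satisfies
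\[
c_0Nx_2<4Lh\qquad\text{or}\qquad c_0Nx_2^2<8Lh^2 .
\]
So $x_2=o(h)$ and $x_1=o(h^2)$ uniformly on $T^{-1}(S_h)$, and this set has area $o(h^3)$. But its area is at least $m|S_h|\ge mLh^3$. This contradiction proves the lemma.
\end{proof}

\appendix

\section{The comparison principle}\label{sec:app}

For uniform densities, the mixed variables $(u,v)=(x_2,y_1)$ formally turn the Monge--Amp\`ere equation into
\[
\partial_u^2x_1+w\,\partial_v^2\max\{x_1,G(u)\}=0,\qquad w=f/g.
\]
The proof below adapts the usual energy argument for comparison in equations of this type. Since $\Sigma$ need not be a graph over the $(u,v)$-plane, we integrate in Minty's parametrization \cite{Minty}.

\begin{proof}[Proof of Proposition \ref{comp}]
The map $(x,y)\mapsto\xi=x+y$ is a bijection from $\Sigma$ to $\RR^2$, and $x(\xi)$ is the gradient of the convex function $\min_y\{\psi(y)+\frac12|\xi-y|^2\}$. Both $x$ and $y$ are $1$-Lipschitz in $\xi$. So almost everywhere $Dx=S$ and $Dy=I-S$, with $S$ symmetric and $0\le S\le I$. We regard all functions on $\Sigma$ as functions of $\xi$, write $u=x_2$ and $v=y_1$, and denote the Jacobian determinant of two functions by $J(\cdot,\cdot)$. Then
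\begin{gather*}
a:=J(v,u)=(1-S_{11})S_{22}+S_{12}^2\ge0,\\
e:=J(x_1,y_2)=S_{11}(1-S_{22})+S_{12}^2\ge0,\\
b:=J(v,x_1)=J(u,y_2)=S_{12},\\
P:=J(x_1,u)=\det S\ge0,\qquad P^*:=J(v,y_2)=\det(I-S),
\end{gather*}
and direct expansion gives
\begin{equation}\label{plucker}
ae=b^2+PP^*.
\end{equation}

Suppose that the conclusion fails. Subtract from $B$ a positive constant so small that the open set
\[
O=\{\xi:\ (u,v)\in E,\ x_1<B(u,v)\}
\]
is still nonempty. On $O$ we have $x_1\le x_2$, so $O$ is bounded by Lemma \ref{inside}. Its closure lies over $E$, by the boundary assumption and the subtraction. Define
\[
Z=B-x_1,\qquad A=\max\{B,G(u)\}-\max\{x_1,G(u)\}\qquad\text{on }O,
\]
and $Z=A=0$ elsewhere. These are compactly supported Lipschitz functions, and $0\le A\le Z\le1$. Let $\chi$ and $\chi_B$ be the indicators of $\{x_1>G(u)\}$ and $\{B>G(u)\}$. On $O$ we have $\chi\le\chi_B$, and $\chi=1$ exactly where $x\in\Om_0$. Extend $g$ to a Lipschitz function on $\RR^2$ with the same bounds, and put
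\[
w=\frac{f(\max\{x_1,G(u)\},u)}{g(y)}\in[m,1/m].
\]
Then
\begin{equation}\label{MA}
P^*=\chi wP\qquad\text{almost everywhere on }O.
\end{equation}
Where $\chi=1$, this follows from $y=T(x)$ and Property \textbf{A}. Where $\chi=0$, admissibility says that $y$ lies in the null set $\mathcal N$, so $P^*=0$ almost everywhere by the area formula.

The Jacobian of two Lipschitz functions has integral zero if one of them has compact support. Hence the function
\[
\Theta=J(AwB_v,u)-J(Z,y_2)-J(ZB_u,v)
\]
has integral zero. It vanishes almost everywhere outside $O$. Almost everywhere on $O$,
\[
J(A,u)=\chi_BB_va-\chi P,\qquad J(Z,y_2)=B_ub+B_vP^*-e,\qquad J(Z,v)=b-B_ua .
\]
Using \eqref{MA} and $\chi\le\chi_B$, we obtain
\begin{equation}\label{Theta}
\Theta\ge R+(ZB_{uu}+AwB_{vv})\,a+AB_v\,J(w,u),
\end{equation}
where
\[
R=e-2B_ub+B_u^2a+\chi w\,(B_v^2a-2B_vP).
\]
By \eqref{plucker} and \eqref{MA},
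\begin{equation}\label{square}
aR=(b-B_ua)^2+\chi w\,(P-B_va)^2 .
\end{equation}
Where $a=0$, this gives $b=\chi P=0$ and so $R=e$. Thus $R\ge0$ almost everywhere on $O$.

The expression $J(\cdot,u)$ is a directional derivative that annihilates $u$, and $w$ is a Lipschitz function of $\max\{x_1,G(u)\}$, $u$, $v$ and $y_2$. With \eqref{square} and $|\nabla B|\le1$, this gives
\[
|J(w,u)|\le C_1(\chi P+a+|b|)\le C_2\big(a+\sqrt{aR}\big),
\]
where $C_1,C_2>0$ depend only on $f$ and $g$. Since $A|B_v|\le1$, it follows that
\[
|AB_v\,J(w,u)|\le\tfrac12R+C_0A|B_v|\,a,\qquad C_0:=C_2+\tfrac12C_2^2 .
\]
Inserting this in \eqref{Theta}, we find
\[
\Theta\ge\tfrac12R+\Big[(Z-A)B_{uu}+A\big(B_{uu}+wB_{vv}-C_0|B_v|\big)\Big]a .
\]
By \eqref{sub}, the bracket is positive on $O$. As $\int\Theta=0$, we conclude that $a=R=0$ almost everywhere on $O$, and hence also $e=b=P^*=0$. The relations $a=e=0$ force $S=0$ or $S=I$, and $P^*=0$ excludes $S=0$. So $Dy=0$ almost everywhere on $O$, and $y$ is locally constant there.

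Now $Z$ attains its maximum at a point of $O$. Near that point $x=\xi-y$ with $y$ constant, so $\partial Z/\partial\xi_1=-1$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Caf92} L. A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem{Caf96} L. A. Caffarelli, \emph{Boundary regularity of maps with convex potentials II}, Ann. of Math. \textbf{144} (1996), 453--496.

\bibitem{CLW} S. Chen, J. Liu and X.-J. Wang, \emph{Global regularity for the Monge--Amp\`ere equation with natural boundary condition}, Ann. of Math. \textbf{194} (2021), 745--793.

\bibitem{CJLPR} O. Chodosh, V. Jain, M. Lindsey, L. Panchev and Y. A. Rubinstein, \emph{On discontinuity of planar optimal transport maps}, J. Topol. Anal. \textbf{7} (2015), 239--260. Numbering refers to arXiv:1312.2929.

\bibitem{Fig10} A. Figalli, \emph{Regularity properties of optimal maps between nonconvex domains in the plane}, Comm. Partial Differential Equations \textbf{35} (2010), 465--479.

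\bibitem{FigBook} A. Figalli, \emph{The Monge--Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem{Jhaveri} Y. Jhaveri, \emph{On the (in)stability of the identity map in optimal transportation}, arXiv:1710.03708.

\bibitem{Jorgens} K. J\"orgens, \emph{Harmonische Abbildungen und die Differentialgleichung $rt-s^2=1$}, Math. Ann. \textbf{129} (1955), 330--344.

\bibitem{Luo} Z. Luo, W. Chen, N. Lei et al., \emph{The singularity set of optimal transportation maps}, Comput. Math. Math. Phys. \textbf{62} (2022).

\bibitem{MR} R. McCann and A. Rakshit, \emph{Discontinuities in optimal transport between nonconvex domains}, arXiv:2611.03950.

\bibitem{Minty} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{RS} A. Rakshit and A. Sen, \emph{On the planar optimal transport problem}, arXiv:2611.28490.

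\bibitem{SY} O. Savin and H. Yu, \emph{Regularity of optimal transport between planar convex domains}, Duke Math. J. \textbf{169} (2020), 1305--1327.

\bibitem{Urbas} J. Urbas, \emph{A remark on minimal Lagrangian diffeomorphisms and the Monge--Amp\`ere equation}, Bull. Austral. Math. Soc. \textbf{76} (2007), 215--218.

\bibitem{Villani} C. Villani, \emph{Topics in optimal transportation}, American Mathematical Society, 2003.

\bibitem{Wolfson} J. Wolfson, \emph{Minimal Lagrangian diffeomorphisms and the Monge--Amp\`ere equation}, J. Differential Geom. \textbf{46} (1997), 335--373.

\end{thebibliography}

\end{document}
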